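\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bfseries On the smoothness of $q$-scale functions:\\ a short proof}
\author{Claude}
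\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the smoothness theorem of Behme, Oechsler and
Schilling for the $q$-scale functions of spectrally negative L\'evy processes
of unbounded variation without Gaussian component. We show that the scale
function solves a linear delay equation with arbitrarily short delay, from
which its smoothness can be read off. The argument needs fewer hypotheses than
the original one. An example shows that the theorem cannot be improved to the
statement conjectured by Doney.
\end{abstract}

\section{Introduction}

Exit problems for a L\'evy process without positive jumps are solved in terms
of one family of functions, its $q$-scale functions. This accounts for their
use in ruin theory, queueing and stochastic control, see \cite{KKR,Kyp}. If
$\psi$ is the Laplace exponent of the process and $q\geq0$, then $W^{(q)}$
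vanishes on $(-\infty,0)$, and on $[0,\infty)$ it is the continuous function
with Laplace transform
\begin{equation}\label{eq-def}
  \cL[W^{(q)}](\beta)=\frac1{\psi(\beta)-q},
  \qquad \beta>\Phi(q):=\sup\{y\geq0:\psi(y)=q\}.
\end{equation}
Many applications involve derivatives of $W^{(q)}$, whose existence is hard to
see from \eqref{eq-def}.

Chan, Kyprianou \& Savov \cite{CKS} related the smoothness of $W^{(q)}$ to that
of the L\'evy measure for processes which have a Gaussian component or bounded
variation. The remaining case was taken up by Behme, Oechsler \& Schilling
\cite[Thm.~4.1]{BOS}. They construct a smooth approximation of a Volterra
resolvent, use it to expand $W^{(q)}$ into a series of convolution powers, and
show that the series may be differentiated term by term. We know of no other
proof of their theorem.

The proof given here uses neither a series nor an approximation. One Laplace
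transform computation and one cut-off function show that, for every $\eps>0$,
\[
  \partial W^{(q)}(x)=F(x)+\int_{[0,4\eps]}W^{(q)}(x-s)\,\mu(\dd s),
  \qquad x>4\eps,
\]
where $\mu$ is a finite signed measure and $F$ is at least as smooth as the
tail of the L\'evy measure. Smoothness of $W^{(q)}$ then follows as for an
ordinary differential equation.

Section~\ref{sec-prelim} fixes notation and states the textbook facts which we
quote; no result of \cite{BOS} or \cite{CKS} is used. For completeness,
Section~\ref{sec-series} rederives the series expansions of \cite{BOS}; it is
not needed afterwards. The smoothness theorem is proved, in a stronger form, in
Section~\ref{sec-smooth}, and two elementary lemmas are deferred to
Section~\ref{sec-aux}.

\section{Preliminaries}\label{sec-prelim}

We write $\N=\{0,1,2,\dots\}$ and $\R_+=[0,\infty)$. Functions given on $\R_+$
or on $(0,\infty)$ are extended by zero to $\R$. This applies in particular to
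$\one(x):=1$ and $\id(x):=x$, $x\geq0$, so that $\one*f$ is the primitive of
$f\in L^1_\loc(\R_+)$. A \emph{resolvent} of $f$ is a function
$\rho\in L^1_\loc(\R_+)$ with $\rho*f=\one$.

\subsection{Convolutions and variation}\label{sec-var}

For $f\in L^1_\loc(\R)$ let
$\Var(f):=\sup\{\int fg'\,\dd x: g\in\cC_c^1(\R),\ |g|\leq1\}$ be the total
variation of its distributional derivative $\dd f$. It is translation
invariant, and Fubini's theorem gives
\begin{equation}\label{eq-var}
  \Var\Big(\int f_t\,m(\dd t)\Big)\leq\int\Var(f_t)\,m(\dd t),
  \qquad
  \Var(f*g)\leq\|f\|_{L^1}\Var(g),
\end{equation}
whenever $m$ is a positive measure with $\int\|f_t\|_{L^1}\,m(\dd t)<\infty$,
and $f,g\in L^1(\R)$.

We write $f\in\BV_\loc$ if $f$ vanishes on $(-\infty,0)$ and $\dd f$ is a
locally finite signed measure on all of $\R$, \emph{including the origin}. In
this case $f=\one*\dd f$ a.e. The class $\BV_\loc$ is preserved by
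multiplication with smooth functions and by convolution with elements of
$L^1_\loc(\R_+)$. If $g\in\cC^k(\R)$ vanishes on $(-\infty,0)$, differentiation
under the integral sign shows that
\begin{equation}\label{eq-conv}
  f\in L^1_\loc(\R_+)\implies g*f\in\cC^k(\R),
  \qquad
  f\in\BV_\loc\implies g*f\in\cC^{k+1}(\R);
\end{equation}
for the second implication write $g*f=\one*(g*\dd f)$.

\subsection{Spectrally negative L\'evy processes}

Let $(L_t)_{t\geq0}$ be a spectrally negative L\'evy process whose paths are
not monotone. In the notation of \cite{BOS} its Laplace exponent is
\begin{equation}\label{eq-psi}
  \psi(\beta)=c\beta+\sigma^2\beta^2
  +\int_{(0,\infty)}\big(\ee^{-\beta x}-1+\beta x\one_{(0,1)}(x)\big)\,\nu(\dd x),
\end{equation}
where $\int(1\wedge x^2)\,\nu(\dd x)<\infty$. We fix $q\geq0$ and set, for
$x>0$,
\[
  \bar\nu(x):=\nu([x,\infty)),\qquad
  \bar{\bar\nu}(x):=\int_x^\infty\bar\nu(y)\,\dd y,\qquad
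  K(x):=q+\bar\nu(x).
\]
The function $K$ is non-increasing, and $\int_0^TtK(t)\,\dd t<\infty$ for all
$T>0$.

Suppose that the mean is finite, i.e.\
$\int_{[1,\infty)}x\,\nu(\dd x)<\infty$, and let
$c'':=c-\int_{[1,\infty)}x\,\nu(\dd x)$. Inserting
$\ee^{-\beta x}-1+\beta x=\beta^2\int_0^x(x-t)\ee^{-\beta t}\,\dd t$ into
\eqref{eq-psi} gives
\begin{equation}\label{eq-G}
  \psi(\beta)-q=\beta^2\big(\sigma^2+\cL G(\beta)\big),
  \qquad G:=\bar{\bar\nu}+c''\one-q\id.
\end{equation}

\subsection{Scale functions}\label{sec-scale}

From now on $W:=W^{(q)}$. We quote the following basic facts, see
\cite[Thm.~8.1, Lemma~8.6]{Kyp} or \cite{KKR}. The function $W$ is
non-negative, continuous and strictly increasing on $\R_+$, and $W(0)=0$ if the
paths have unbounded variation. If $\tau_b^+$ and $\tau_{-x}^-$ are the first
passage times above $b$ and below $-x$ of the process started at $0$, then
\begin{equation}\label{eq-exit}
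  \E\big[\ee^{-q\tau_b^+};\,\tau_b^+<\tau_{-x}^-\big]=\frac{W(x)}{W(x+b)},
  \qquad x,b>0.
\end{equation}

\section{Series expansions of $q$-scale functions}\label{sec-series}

The following statement combines \cite[Thms.~3.1, 3.6, 3.8]{BOS}; for earlier
versions of (i) and (ii) see \cite{CKS,DS,LW}. The idea of the proof, a
geometric series, is the one used in these papers. We merely expand after
inverting the Laplace transform, which makes the remainder explicit.

\begin{theorem}\label{thm-series}
In each of the following cases $W=\sum_{n=0}^\infty H*f^{*n}$, with uniform
convergence on compact subsets of $\R_+$.
\begin{enumerate}
\item $\sigma^2>0$ and the mean is finite. Here $H=\id/\sigma^2$ and
  $f=-G/\sigma^2$.
\item $\sigma^2=0$ and $c':=c+\int_{(0,1)}x\,\nu(\dd x)<\infty$. Here
  $H=\one/c'$ and $f=K/c'$.
\item $\sigma^2=0$, the mean is finite, and $h\in L^1_\loc(\R_+)$ is such that
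  $h*\bar{\bar\nu}$ has initial value $1$ and a locally integrable derivative
  $g$, i.e.\ $h*\bar{\bar\nu}=\one+\one*g$. Here $H=\one*h$ and
  $f=qH-c''h-g$.
\end{enumerate}
\end{theorem}

\begin{proof}
In all cases $W=H+f*W$. Indeed, if the mean is finite, \eqref{eq-def} and
\eqref{eq-G} give $\sigma^2W+G*W=\id$, which is the claim in case (i). In case
(iii) we convolve this equation with $h$, use $h*G=\one-\one*f$, and
differentiate. In case (ii) we have $\psi(\beta)-q=\beta(c'-\cL K(\beta))$,
hence $c'W-K*W=\one$.

By iteration, $W-\sum_{n<m}H*f^{*n}=f^{*m}*W$. On $[0,T]$ the modulus of this
remainder is at most
$W(T)\,\ee^{\beta T}\big(\int_0^T\ee^{-\beta x}|f(x)|\,\dd x\big)^m$ for any
$\beta>0$, and the integral is less than $1$ if $\beta$ is large.
\end{proof}

\section{Smoothness properties}\label{sec-smooth}

For the rest of the paper we assume that
\begin{equation}\label{eq-standing}
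  \sigma^2=0\qquad\text{and}\qquad\int_{(0,1)}x\,\nu(\dd x)=\infty.
\end{equation}
For such processes Doney conjectured that $W\in\cC^{k+2}(0,\infty)$ is
equivalent to $\bar\nu\in\cC^k(0,\infty)$, see \cite[Conjecture~3.13]{KKR}. The
results of \cite{CKS} concern the other two cases of his conjecture. In the
present case one has the following theorem. As in \cite{BOS}, put
$\kappa(f):=2$ if $|f(x)|<Cx^{\eta-1/2}$ on $(0,1)$ for some $C,\eta>0$, and
$\kappa(f):=1$ otherwise.

\begin{theorem}[{\cite[Thm.~4.1]{BOS}}]\label{thm-BOS}
Assume \eqref{eq-standing}, $\int_{[1,\infty)}x\,\nu(\dd x)<\infty$, and
$\bar\nu\in\cC^k(0,\infty)$ with $k\in\N$. Suppose that
$\bar{\bar\nu}=N_1+N_2$ where, for some $C_1,C_2>0$ and $\alpha\in(0,1)$,
\begin{enumerate}
\item $N_1\in L^1_\loc(\R_+)$ has a resolvent $\rho_1\in\cC^1(0,\infty)$ with
  $|\rho_1(x)|<C_1x^{\alpha-1}$ on $(0,1)$;
\item $N_2\in\cC^{k+1}(0,\infty)$, $N_2(0+)$ is finite, and
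  $|N_2'(x)|<C_2x^{-\alpha}$ on $(0,1)$.
\end{enumerate}
Then $W^{(q)}\in\cC^{k+\kappa(\rho_1)}(0,\infty)$ for every $q\geq0$.
\end{theorem}

We will deduce it from a statement which involves neither a decomposition nor a
moment condition. Let $w$ be the left derivative of $W$ on $(0,\infty)$; by
Lemma~\ref{lem-logconcave} it exists and $W=\one*w$.

\begin{theorem}\label{thm-main}
Assume \eqref{eq-standing} and $\bar\nu\in\cC^k(0,\infty)$ with $k\in\N$. Then
\begin{enumerate}
\item $W\in\cC^{k+1}(0,\infty)$;
\item $W\in\cC^{k+2}(0,\infty)$ if, in addition, $w\in L^2(0,1)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorems~\ref{thm-BOS} and~\ref{thm-main}}

Our starting point is an addition formula for $w$ of a known type. If $q=0$ and
$\E L_1\geq0$, then $w$ is the potential density of a subordinator with L\'evy
density $\bar\nu$, and the formula expresses the Markov property at the first
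passage above $a$, cf.\ \cite[Chapter~III.2]{Ber}. Analogous formulae for
resolvent families appear in \cite{PL,ALM}, and double Laplace transforms are
used to prove them in \cite{ALM}.

\begin{lemma}\label{lem-addition}
For almost all $(a,b)\in(0,\infty)^2$,
\begin{equation}\label{eq-addition}
  w(a+b)=\int_0^a\!\int_0^b w(y)\,w(z)\,K(a+b-y-z)\,\dd z\,\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta>\gamma>\Phi(q)$. By \eqref{eq-def} and \eqref{eq-psi} we have
$\cL w=1/\phi$, where
\[
  \phi(\beta):=\frac{\psi(\beta)-q}{\beta}
  =c-\frac q\beta+\int_{(0,\infty)}
   \Big(x\one_{(0,1)}(x)-\int_0^x\ee^{-\beta t}\,\dd t\Big)\,\nu(\dd x).
\]
Hence
$\phi(\beta)-\phi(\gamma)=\int_0^\infty(\ee^{-\gamma t}-\ee^{-\beta t})K(t)\,\dd t$.
Moreover, every measurable $f\geq0$ satisfies
\[
  \int_0^\infty\!\!\int_0^\infty\ee^{-\beta a-\gamma b}f(a+b)\,\dd a\,\dd b
  =\int_0^\infty\frac{\ee^{-\gamma t}-\ee^{-\beta t}}{\beta-\gamma}\,f(t)\,\dd t.
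\]
The right-hand side of \eqref{eq-addition} is the convolution, in the two
variables $(a,b)$, of $w(a)w(b)$ and $K(a+b)$. The two sides of
\eqref{eq-addition} therefore have the double Laplace transforms
\[
  \frac1{\beta-\gamma}\Big(\frac1{\phi(\gamma)}-\frac1{\phi(\beta)}\Big)
  \qquad\text{and}\qquad
  \frac1{\phi(\beta)\phi(\gamma)}\cdot\frac{\phi(\beta)-\phi(\gamma)}{\beta-\gamma}.
\]
These are finite and equal on an open set, and the uniqueness theorem for
Laplace transforms applies.
\end{proof}

The kernel $K$ is not integrable at the origin, but $tK(t)$ is. Averaging
\eqref{eq-addition} over the level $a$ produces the missing factor $t$. This is
the same effect as in the familiar commutator estimates for cut-off functions.

\begin{lemma}\label{lem-delay}
Let $\eps>0$, and let $\chi\in\cC^\infty(\R)$ be non-increasing with $\chi=1$
on $(-\infty,2\eps]$ and $\chi=0$ on $[3\eps,\infty)$. Set
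$K_0(t):=\chi(3t)K(t)$ and $K_1:=K-K_0$. Then $W\in\cC^1(4\eps,\infty)$, and
there is a finite signed measure $\mu$ on $[0,4\eps]$ such that
\begin{equation}\label{eq-delay}
  W'(x)=K_1*(\chi w)*w\,(x)+\int_{[0,4\eps]}W(x-s)\,\mu(\dd s),
  \qquad x>4\eps.
\end{equation}
\end{lemma}

\begin{proof}
For almost every $x>4\eps$, \eqref{eq-addition} holds with $b=x-a$ for almost
every $a\in(0,x)$. Integrate it against the probability density $-\chi'(a)$.
For given $y$ and $z$ the variable $a$ ranges over $(y,x-z)$, which yields the
weight $\chi(y)-\chi(x-z)$. Substituting $t=x-y-z$ for $z$ we get
\begin{equation}\label{eq-averaged}
  w(x)=\int_0^\infty K(t)\,(f_t*w)(x-t)\,\dd t,
  \qquad f_t(y):=w(y)\big(\chi(y)-\chi(y+t)\big)\geq0.
\end{equation}
We treat the two parts of $K=K_0+K_1$ separately.

As $K_0$ vanishes on $[\eps,\infty)$, its contribution to \eqref{eq-averaged}
is $B_0*w(x)$, where
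\[
  B_0:=\int_0^\eps K_0(t)\,f_t(\cdot-t)\,\dd t.
\]
For $0<t\leq\eps$ the function $\chi-\chi(\cdot+t)$ vanishes outside
$(\eps,3\eps)$, and both this function and its derivative are bounded by a
constant times $t$. On $[\eps,3\eps]$ the function $w$ is bounded and of
bounded variation, see Lemma~\ref{lem-logconcave}. Thus
$\|f_t\|_{L^1}+\Var(f_t)\leq Ct$ with $C$ independent of $t$. So $B_0$ vanishes
outside $[0,4\eps]$, and $\Var(B_0)\leq C\int_0^\eps tK(t)\,\dd t<\infty$ by
\eqref{eq-var}.

The function $K_1$ vanishes near the origin; since $K$ is monotone, $K_1$ is
bounded and belongs to $\BV_\loc$. We may therefore separate the two terms of
$f_t$, and the contribution of $K_1$ to \eqref{eq-averaged} is
\[
  K_1*(\chi w)*w\,(x)-B_1*w\,(x),\qquad B_1:=\chi\cdot(K_1*w).
\]
Here $B_1$ belongs to $\BV_\loc$ and vanishes outside $[0,3\eps]$.

Consequently $\mu:=\dd(B_0-B_1)$ is a finite signed measure on $[0,4\eps]$, and
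$(B_0-B_1)*w=\mu*\one*w=\mu*W$. Thus $w$ agrees a.e.\ on $(4\eps,\infty)$ with
the right-hand side of \eqref{eq-delay}. The latter is continuous, because $K_1$
is bounded, $(\chi w)*w\in L^1_\loc(\R_+)$, and $W$ is continuous. Since
$W=\one*w$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\ell:=k$ in case (i) and $\ell:=k+1$ in case (ii). For each $\eps>0$ the
first term on the right of \eqref{eq-delay} belongs to $\cC^\ell(\R)$. This
follows from \eqref{eq-conv}: we have $K_1\in\cC^k(\R)$, the function
\[
  (\chi w)*w=w*w-\big((1-\chi)w\big)*w
\]
is always locally integrable, and in case (ii) it belongs to $\BV_\loc$,
because $w*w$ does by Lemma~\ref{lem-square} and $(1-\chi)w$ does by
Lemma~\ref{lem-logconcave}.

Now suppose that $W\in\cC^j(0,\infty)$ for some $j\leq\ell$; this is true for
$j=0$. Then the right-hand side of \eqref{eq-delay} is in
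$\cC^j(4\eps,\infty)$, so $W\in\cC^{j+1}(4\eps,\infty)$. As $\eps$ is
arbitrary, $W\in\cC^{j+1}(0,\infty)$. By induction,
$W\in\cC^{\ell+1}(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-BOS}]
If $\kappa(\rho_1)=1$, apply Theorem~\ref{thm-main}\,(i). If
$\kappa(\rho_1)=2$, then $\rho_1\in L^2(0,1)$, and it suffices to show that
$w\in L^2(0,1)$.

By \eqref{eq-def} and \eqref{eq-G} we have $G*w=\one$ a.e. Since $N_2'$ is
locally integrable on $\R_+$, we have $N_2=N_2(0+)\one+\one*N_2'$, and the
equation becomes
\[
  N_1*w+\one*g=\one,\qquad
  g:=\big(c''+N_2(0+)\big)w+N_2'*w-qW\in L^1_\loc(\R_+).
\]
Convolving with $\rho_1$ and differentiating gives $w=\rho_1-g*\rho_1$ a.e. By
Young's inequality,
$\|w\|_{L^2(0,1)}\leq\big(1+\|g\|_{L^1(0,1)}\big)\|\rho_1\|_{L^2(0,1)}<\infty$.
\end{proof}

\subsection{Discussion}

In \cite{BOS} the differentiability of $\rho_1$ is needed to construct its
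smooth approximation, and the power bounds in (i) and (ii) are needed to
control the differentiated convolution powers. Both steps are absent here. For
$\kappa(\rho_1)=1$ we did not use the decomposition at all, and for
$\kappa(\rho_1)=2$ we used only that $\rho_1$ is square integrable and $N_2'$
is integrable near the origin.

A close relative of \eqref{eq-averaged} does occur in \cite{BOS}. Integrating
\eqref{eq-addition}, with $b=x-a$, over all $a\in(0,x)$ gives
$xw(x)=w*w*(\id\cdot K)(x)$. For $q=c''=0$ this identity is used in the proof
of \cite[Lemma~3.10]{BOS} to obtain absolute continuity of the resolvent. The
weight $-\chi'$ keeps $a$ away from $0$ and $x$, and this is what makes a gain
of derivatives visible.

The additional hypothesis in Theorem~\ref{thm-main}\,(ii) cannot be dropped,
and $\kappa(\rho_1)$ cannot be replaced by $2$ in Theorem~\ref{thm-BOS}. To see
this we perturb a stable process by a compound Poisson process, as is done at
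the end of \cite[Section~3.3]{BOS}.

\begin{example}
Let $k\in\N$, $1<p<3/2$ and $k<\theta<k+3-2p$. Set
$g(x):=x^{\theta-1}\ee^{-x}/\Gamma(\theta)$ for $x>0$, let $\Pi$ be the
probability measure with density $g(\cdot-1)$, and consider
\[
  \psi(\beta)=\beta^p+\cL\Pi(\beta)-1.
\]
Since $\theta>k$, we have $\bar\nu\in\cC^k(0,\infty)$. The hypotheses of
Theorem~\ref{thm-BOS} hold with $N_1(x)=x^{1-p}/\Gamma(2-p)$,
$\rho_1(x)=x^{p-2}/\Gamma(p-1)$ and $\alpha=p-1$, where $N_2$ is the integrated
tail of $\Pi$. The function
\[
  V(x):=\sum_{n=1}^\infty\frac{(q+1)^{n-1}x^{np-1}}{\Gamma(np)},\qquad x>0,
\]
is smooth on $(0,\infty)$ and has Laplace transform $1/(\beta^p-q-1)$. Hence
\eqref{eq-def} gives $W=V-\Pi*V*W$. It follows that $W=V$ on $[0,1]$ and
\[
  (V-W)(1+x)=g*V*V(x)\geq\frac{x^{2p+\theta-1}}{\ee\,\Gamma(2p+\theta)},
  \qquad 0<x<1.
\]
If $W$ were in $\cC^{k+2}(0,\infty)$, the left-hand side would be $o(x^{k+2})$
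as $x\downarrow0$, by Taylor's theorem. This is impossible since
$2p+\theta-1<k+2$. Thus the implication
$\bar\nu\in\cC^k(0,\infty)\Rightarrow W^{(q)}\in\cC^{k+2}(0,\infty)$ in Doney's
conjecture fails for every $k\in\N$ and every $q\geq0$.
\end{example}

\section{Auxiliary results}\label{sec-aux}

We still assume \eqref{eq-standing}. The two lemmas below rely only on
Section~\ref{sec-prelim}. The first is well known and is usually derived from
excursion theory, see \cite[Chapter~VII]{Ber} and \cite[Section~1]{CKS}.

\begin{lemma}\label{lem-logconcave}
The left derivative $w$ of $W$ exists on $(0,\infty)$, and $w/W$ is
non-negative, non-increasing and left-continuous. Moreover, $W=\one*w$, and $w$
is bounded and of bounded variation on compact subintervals of $(0,\infty)$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq-exit} is non-decreasing in $x$. Hence
$\log W(x+b)-\log W(x)$ is non-increasing in $x$ for every $b>0$, so the
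continuous increasing function $\log W$ is concave on $(0,\infty)$. This gives
the first assertion and shows that $W$ is locally Lipschitz on $(0,\infty)$. As
$W(0+)=0$, we get $W=\one*w$. Finally, $w=W\cdot(w/W)$ is a product of two
monotone functions.
\end{proof}

\begin{lemma}\label{lem-square}
If $w\in L^2(0,1)$, then $w*w\in\BV_\loc$.
\end{lemma}

\begin{proof}
Fix $T>0$. By Lemma~\ref{lem-logconcave} we have $w\in L^2(0,T)$, and there is
a measure $m$ on $(0,T]$ with $m([x,T])=w(x)/W(x)$ for $0<x\leq T$. With
$W_t:=W\one_{[0,t]}$ this means that
\[
  v:=w\one_{(0,T]}=\int W_t\,m(\dd t).
\]
We have $\Var(W_t)=2W(t)$ and
$\int_{(0,t]}\|W_s\|_{L^1}\,m(\dd s)=\int_0^tW(x)\,m([x,t])\,\dd x\leq W(t)$.
Using \eqref{eq-var}, the symmetry of $W_s*W_t$ in $s$ and $t$, and
$W(t)^2=2\int_0^tW(x)w(x)\,\dd x$, we obtain
\begin{align*}
  \Var(v*v)
  &\leq2\iint_{s\leq t}\|W_s\|_{L^1}\Var(W_t)\,m(\dd s)\,m(\dd t)
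   \leq4\int W(t)^2\,m(\dd t)\\
  &=8\int_0^TW(x)w(x)\,m([x,T])\,\dd x
   =8\int_0^Tw(x)^2\,\dd x<\infty.
\end{align*}
Since $w*w=v*v$ on $(-\infty,T]$ and $T$ is arbitrary, $w*w\in\BV_\loc$.
\end{proof}

\end{document}
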